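\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\n}{\mf n}
\newcommand{\fl}{\mf l}
\newcommand{\fu}{\mf u}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mc O}
\newcommand{\hO}{\widehat{\mc O}}
\newcommand{\tN}{\widetilde{\mc N}}
\newcommand{\Ngr}{\widetilde{\mc N}^{\mathrm{gr}}}
\newcommand{\wL}{\widetilde L}
\newcommand{\wM}{\widetilde M}
\newcommand{\X}{\mc X}
\DeclareMathOperator{\Hom}{Hom}
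\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title[Whittaker modules of arbitrary weight]{Classification, annihilators and blocks of Whittaker modules of arbitrary weight over quasireductive Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Whittaker modules over an arbitrary quasireductive Lie superalgebra, with no restriction on the weight or on the character $\zeta$ of the nil-radical. Up to parity, they correspond to the orbits of a star action of a parabolic subgroup $W_\zeta$ of the Weyl group on a set of highest weights. Each has the same annihilator as the corresponding simple highest weight module.

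The Backelin functor sends a simple module to a semisimple module, whose length we compute. This length is at most one for the classical Lie superalgebras in Kac's list, but it is unbounded in general. We also show that the blocks of the Whittaker category correspond to the $W_\zeta$-orbits of blocks of the category $\cO$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Kostant \cite{Ko} classified the simple Whittaker modules of a complex semisimple Lie algebra for a non-singular character $\zeta$ of the nil-radical, and showed that their annihilators are the minimal primitive ideals. Arbitrary characters were treated by McDowell \cite{Mc} and by Mili\v{c}i\'c and Soergel \cite{MS}. Backelin \cite{B} then constructed an exact functor $\Gamma_\zeta$ from the category $\cO$ to Whittaker modules. It sends simple modules to simple modules or zero, and every simple Whittaker module arises in this way.

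\subsection{}
Let $\g=\g_\oa\oplus\g_\ob$ be a finite-dimensional Lie superalgebra which is \emph{quasireductive}: $\g_\oa$ is reductive and acts semisimply on $\g_\ob$. A character $\zeta$ of the nil-radical $\n^+_\oa$ of a Borel subalgebra of $\g_\oa$ determines a set $\Pi_\zeta$ of even simple roots, a Levi subalgebra $\fl_\zeta\subseteq\g_\oa$ with Weyl group $W_\zeta$, and a category $\tN(\zeta)$ of Whittaker $\g$-modules.

Following \cite{BCW}, Chen \cite{Ch1} classified the simple objects of $\tN(\zeta)$ when $\g$ is of type I or $\fl_\zeta$ is a Levi subalgebra of $\g$. Our starting point is his paper \cite{Ch2}. For $\g$ with a purely even Cartan subalgebra, it classifies the simple Whittaker modules of integral type and determines their annihilators. It also describes the integral blocks for $\mf{gl}(m|n)$ and $\mf{osp}(2|2n)$, and gives a sufficient condition for linkage for $\mf{pe}(n)$.

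Later work is based on the Backelin functor. It was realized as a Serre quotient functor on integral blocks in \cite{CCM,CC1}. When $\fl_\zeta$ is a Levi subalgebra of $\g$, Chen and Cheng \cite{CC1} showed that it sends simple modules to simple modules or zero, and they extended the result on annihilators. For basic classical $\g$ and any $\zeta$, they classified in \cite{CC2} the simple objects which have a strongly typical central character, or which come from weights congruent, modulo integral weights, to a dominant weight with stabilizer $W_\zeta$. Block decompositions are also studied there. For $\mf q(n)$, they reduced the classification to the non-singular case in \cite{CC3}. These results do not cover atypical weights which are non-integral on $\Pi_\zeta$, for instance for a general ortho-symplectic Lie superalgebra and non-singular $\zeta$.

\subsection{}
In this paper $\g$, $\zeta$ and the weight are all arbitrary, and the Cartan subalgebra of $\g$ may have an odd part. Let $\h$ be the Cartan subalgebra of $\g_\oa$, let $\wL(\la)$ be the simple $\g$-module of highest weight $\la\in\h^*$, and put
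\[
\X(\zeta):=\{\la\in\h^*\mid \Gamma_\zeta(\wL(\la))\neq0\}.
\]
Our first result removes the integrality assumptions from the classification and the annihilator formulas in \cite[Theorems A and B]{Ch2}, together with the assumptions on $\g$.

\begin{thmA}
Let $\g$ be a quasireductive Lie superalgebra and $\zeta$ a character of $\n_\oa^+$.
\begin{itemize}
\item[(1)] For $\la\in\X(\zeta)$, the module $\Gamma_\zeta(\wL(\la))$ is semisimple, and all its simple summands are isomorphic, up to parity, to one module $S(\la,\zeta)$.
\item[(2)] There is an action $*$ of $W_\zeta$ on $\X(\zeta)$ such that $\la\mapsto S(\la,\zeta)$ induces a bijection from the set of orbits onto the set of simple modules in $\tN(\zeta)$, taken up to isomorphism and parity.
\item[(3)] For every $\la\in\X(\zeta)$ we have
\[
\Ann_{U(\g)}S(\la,\zeta)=\Ann_{U(\g)}\wL(\la).
\]
\end{itemize}
\end{thmA}

The action $*$ and the set $\X(\zeta)$ are described in terms of highest weights in Sections \ref{s:star} and \ref{s:X}. A simple reflection which is integral for $\la$ fixes $\la$. For the classical series, a non-integral one acts by the star reflection of \cite{GG,CoM}.

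\subsection{}
One might expect $\Gamma_\zeta(\wL(\la))$ to be always simple or zero. This is false, and the failure can be measured exactly. Let $A$ be the quotient of $\h^*$ by the root lattice of $\g_\oa$, and let $[\la]\in A$ be the class of $\la$. Denote by $s(\g)$ the number of classes $a\in A$ which contain a weight of $\g_\ob$ and satisfy $2a=0$. Let $W_{\zeta,[\la]}$ be the stabilizer of $[\la]$ in $W_\zeta$. It is contained in the stabilizer $\Stab(\la)$ of $\la$ under $*$. We write $\END$ for the superalgebra of even and odd endomorphisms.

\begin{thmB}
Let $\la\in\X(\zeta)$.
\begin{itemize}
\item[(1)] There is an integer $m$ with $0\le m\le s(\g)$ such that
\[
[\Stab(\la):W_{\zeta,[\la]}]\cdot\dim\END(\wL(\la))=2^m .
\]
The module $\Gamma_\zeta(\wL(\la))$ has length $2^{\lfloor m/2\rfloor}$, and $S(\la,\zeta)$ has an odd automorphism if and only if $m$ is odd. For every $M\in\cO$,
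\[
[\Gamma_\zeta(M):S(\la,\zeta)]=2^{\lfloor m/2\rfloor}\sum_{\mu\in W_\zeta*\la}[M:\wL(\mu)].
\]
\item[(2)] If $\g$ is one of the basic classical, periplectic or queer Lie superalgebras in \eqref{e:basic} and \eqref{e:strange}, then $\Gamma_\zeta$ sends every simple module in $\cO$ to a simple module or zero.
\item[(3)] For $\g=\mf{osp}(1|2)^{\oplus r}$ and non-singular $\zeta$, there is a weight with $m=s(\g)=r$.
\end{itemize}
\end{thmB}

\subsection{}
Our third result reduces the linkage problem for Whittaker modules to that for $\cO$. Throughout, a module and its parity shift are placed in the same block.

\begin{thmC}
Let $\g$ and $\zeta$ be arbitrary. Every block of $\cO$ contains some $\wL(\la)$ with $\la\in\X(\zeta)$, and $*$ induces an action of $W_\zeta$ on the set of blocks of $\cO$. For $\la,\mu\in\X(\zeta)$, the modules $S(\la,\zeta)$ and $S(\mu,\zeta)$ lie in the same block of $\tN(\zeta)$ if and only if $\wL(w*\la)$ and $\wL(\mu)$ lie in the same block of $\cO$ for some $w\in W_\zeta$.
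\end{thmC}

In particular, the integral blocks of $\tN(\zeta)$ are in bijection with those of $\cO$. For $\mf{pe}(n)$ we obtain all blocks explicitly, which includes an affirmative answer to the question in \cite[Section 6.4.3]{Ch2}.

\subsection{}
We explain the idea of the proofs. The Harish-Chandra bimodule method of \cite{MS,Ch2} needs a weight fixed by $W_\zeta$, and so it requires integrality on $\Pi_\zeta$. Without integrality, $\Gamma_\zeta$ loses information: the center of $U(\fl_\zeta)$ detects a weight only up to $W_\zeta$, and $W_\zeta$ moves its class in $A$. We retain this class as an $A$-grading on $\Gamma_\zeta(M)$.

Backelin's comparison of $\Gamma_\zeta$ with Soergel's functor, applied to $\fl_\zeta$ only, shows that all graded submodules of $\Gamma_\zeta(M)$ come from $M$. The group $W_\zeta$ acts by relabelling the grading, and forgetting the grading is governed by Clifford theory. A separate argument with ideals of $\g$ shows that the summands which appear differ only by parity.

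\subsection{}
Section \ref{s:prelim} contains the preliminaries. Graded Whittaker modules are studied in Section \ref{s:graded}. Theorems A and B are proved in Section \ref{s:simple}, and Theorem C in Section \ref{s:blocks}.

\section{Preliminaries}\label{s:prelim}

\subsection{Lie superalgebras and module categories}
We work over $\C$. Modules are supermodules and morphisms are even. We write $\HOM$ for the superspace of all maps which supercommute with the action, and $M\simeq N$ if $M$ is isomorphic to $N$ or to its parity shift. For a simple module $S$, either $\END(S)=\C$, or $\END(S)=\C\oplus\C\theta$ with $\theta$ odd and $\theta^2=1$. Multiplicities are counted up to parity. The main examples of $\g$ are
\begin{gather}
\mf{gl}(m|n),\ \mf{sl}(m|n),\ \mf{psl}(n|n),\ \mf{osp}(m|2n),\ D(2,1;\alpha),\ G(3),\ F(4),\label{e:basic}\\
\mf{pe}(n),\ [\mf{pe}(n),\mf{pe}(n)],\ \mf q(n),\ \mf{sq}(n),\ \mf{pq}(n),\ \mf{psq}(n).\label{e:strange}
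\end{gather}
Those in \eqref{e:basic} are called basic classical.

Fix a triangular decomposition $\g_\oa=\n_\oa^-\oplus\h\oplus\n_\oa^+$, with roots $\Phi_\oa$, Weyl group $W$ and dot action $w\cdot\la=w(\la+\rho_\oa)-\rho_\oa$. Let $\g^\beta$ denote the weight spaces of $\g$. Choose $H\in\h$ such that $\operatorname{Re}\beta(H)$ is non-zero for all non-zero weights $\beta$ of $\g$, and positive for the roots of $\n^+_\oa$. This gives a triangular decomposition $\g=\n^-\oplus\g^0\oplus\n^+$. As in \cite{Ch2}, we say that $\g$ is of \emph{type I-0} if it has a grading $\g_{-1}\oplus\g_\oa\oplus\g_1$ given by an element of $\h$, and we then take $\n_\ob^\pm=\g_{\pm1}$.

The category $\cO$ consists of the $\g$-modules whose restriction lies in the BGG category $\cO_\oa$ of $\g_\oa$. Up to parity, its simple objects are the tops $\wL(\la)$ of the Verma modules $\wM(\la)$, which are induced from simple $\g^0$-modules. We write $L(\la)$ and $M(\la)$ for the corresponding $\g_\oa$-modules. Let $\hO$ be the category of modules of finite length with composition factors in $\cO$. The functors $\Ind$ and $\Coind$ go from $\g_\oa$-modules to $\g$-modules. They agree up to tensoring with a one-dimensional $\g_\oa$-module \cite{BF}.

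Put $A=\h^*/\Z\Phi_\oa$. The group $W$ acts on $A$ and fixes the classes of integral weights. In particular it fixes the classes of the weights of $\g$, and the linear and dot actions on $A$ coincide. The algebra $\g$ is $A$-graded, with $\g_\oa$ in degree $0$. Writing $\g_\ob=\bigoplus_aV_a$, we have
\begin{equation}\label{e:V}
[V_a,V_b]=0\quad\text{unless } a+b=0 .
\end{equation}
Every $M\in\hO$ is $A$-graded by its generalized weight spaces: $M=\bigoplus_a M_a$.

Fix a character $\zeta$ of $\n_\oa^+$, and let $J$ be its kernel in $U(\n_\oa^+)$. Let $\Pi_\zeta$ be the set of simple roots $\alpha$ of $\g_\oa$ with $\zeta(\g_\oa^\alpha)\ne0$. We write $\fl=\fl_\zeta$ for the corresponding Levi subalgebra of $\g_\oa$, $\mf z$ for its center, and $\fl\oplus\fu=\fl+\n_\oa^+$ for the parabolic subalgebra. Let $Z$ be the center of $U(\fl)$. Its characters $\chi_\mu$, $\mu\in\h^*$, satisfy $\chi_\mu=\chi_\nu$ if and only if $\nu\in W_\zeta\cdot\mu$. A weight $\mu$ is \emph{$W_\zeta$-anti-dominant} if $\langle\mu+\rho_\oa,\beta^\vee\rangle\notin\Z_{>0}$ for all positive roots $\beta$ of $\fl$.

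The category $\tN(\zeta)$ consists of the finitely generated $\g$-modules which are locally finite over $Z(\g_\oa)$, and in which every vector is killed by a power of $J$. A \emph{simple Whittaker module} is a simple $\g$-module which is locally finite over $\n^+$, or equivalently over $\n_\oa^+$. Such a module embeds into $\Coind$ of a simple $\g_\oa$-module, so it is locally finite over $Z(\g_\oa)$ and lies in exactly one $\tN(\zeta)$; see \cite[Proposition 1]{Ch1}.

\subsection{The Backelin functor}
For $M\in\hO$, let $\overline M$ be the product of the generalized weight spaces of $M$, and put
\[
\Gamma(M)=\Gamma_\zeta(M):=\{v\in\overline M\mid J^kv=0\text{ for some }k\}.
\]
This is a $\g$-submodule of $\overline M$. We use the same symbol for $\g_\oa$-modules. The analogous functor for $\fl$ is $\Gamma_\fl$, defined on $\hO(\fl)$. We shall use four known facts.

\begin{itemize}
\item[(F1)] Modules in $\tN(\zeta)$ have finite length over $\g_\oa$ and are locally finite over $Z$ \cite{Mc}, \cite[Section 2]{MS}.
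\item[(F2)] Consider the $\fl$-modules in which every vector is killed by a power of $J\cap U(\fl)$. The functor $\Wh$, which takes the vectors killed by $J\cap U(\fl)$, is an equivalence from this category to the category of $Z$-modules \cite{Ko,Sk}. Let $Y^k(\mu)$ correspond to $Z/(\ker\chi_\mu)^k$, and put $Y(\mu)=Y^1(\mu)$.
\item[(F3)] The module $\Gamma(M(\mu))$ is the standard Whittaker module $U(\g_\oa)\otimes_{U(\fl\oplus\fu)}Y(\mu)$. The module $\Gamma(L(\mu))$ is its simple top if $\mu$ is $W_\zeta$-anti-dominant, and is zero otherwise \cite[Proposition 6.9]{B}. This applies also to $\fl$, whose standard Whittaker modules are the $Y(\mu)$.
\item[(F4)] If $P\in\cO(\fl)$ is the projective cover of a simple module with anti-dominant, not necessarily integral, highest weight, then $Z\to\End(P)$ is surjective. This is the Endomorphismensatz \cite[Section 2]{So}.
\end{itemize}

For $\xi\in\mf z^*$, let $M[\xi]$ be the generalized eigenspace of $\mf z$. If $M\in\hO$, then $M[\xi]\in\hO(\fl)$. For an $\fl$-module $N$ and $k\geq1$, put
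\[
I_k(N):=\big(U(\g)/U(\g)\fu^k\big)\otimes_{U(\fl)}N .
\]
The next lemma is essentially contained in \cite{B,AB,Ch1}. We give the proof because we need it on $\hO$.

\begin{lem}\label{l:gamma}
Let $M\in\hO$.
\begin{itemize}
\item[(1)] $\Gamma$ is an exact functor $\hO\to\tN(\zeta)$. It commutes with restriction to $\g_\oa$ and with tensoring by finite-dimensional weight modules.
\item[(2)] $\Gamma(M)=\bigoplus_\xi\Gamma_\fl(M[\xi])$.
\item[(3)] $I_k$ is exact, it maps $\hO(\fl)$ to $\hO$, and $\Gamma(I_k(N))\cong I_k(\Gamma_\fl(N))$ for $N\in\hO(\fl)$.
\end{itemize}
\end{lem}

\begin{proof}
The restricted dual $M^\circ$ is a finitely generated right $U(\n_\oa^+)$-module, and $\Gamma(M)=\varinjlim(M^\circ/M^\circ J^k)^*$. Exactness follows from the Artin--Rees property of $J$, as in \cite[Section 4]{Ko}. Compatibility with restriction is clear. If $E$ is a finite-dimensional weight module, then $\overline{E\otimes M}=E\otimes\overline M$. Since $\n_\oa^+$ acts nilpotently on $E$ and $E^*$, this gives $\Gamma(E\otimes M)=E\otimes\Gamma(M)$. Exactness and (F3) show that $\Gamma(M)\in\tN(\zeta)$.

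A vector killed by $J^k$ is killed by $\fu^k$. The module $M^\circ/M^\circ\fu^k$ is finitely generated over $U(\n_\oa^+\cap\fl)$, so it has finitely many $\mf z$-weights. This gives the inclusion $\subseteq$ in (2). Conversely, a power of $\fu$ kills $M[\xi]$. So for $v\in\Gamma_\fl(M[\xi])$ the space $U(\n_\oa^+)v$ is finite-dimensional, and $\zeta$ is its only composition factor.

By the PBW theorem, $I_k(N)\cong E\otimes N$ over $\fl$, where
\[
E=\textstyle\bigwedge\g_\ob\otimes U(\fu^-)\otimes U(\fu)/U(\fu)\fu^k
\]
and $\fu^-$ is opposite to $\fu$. Thus $I_k$ is exact. Over $\g_\oa$, the module $I_k(N)$ has a finite filtration by quotients of Verma modules, so it lies in $\hO$. The image of $\Gamma_\fl(N)$ in $\Gamma(I_k(N))$ is killed by $\fu^k$, which gives a $\g$-map $I_k(\Gamma_\fl(N))\to\Gamma(I_k(N))$. The $\mf z$-weight spaces of $E$ are finite-dimensional. Hence this map is bijective by (2) and the tensor identity for $\fl$.
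\end{proof}

Let $E\subseteq U(\g)$ be finite-dimensional and $\ad\g_\oa$-stable, and let $N$ be a $\g_\oa$-submodule of $M$. Applying (1) to the action map $E\otimes N\to M$ gives
\begin{equation}\label{e:EN}
\Gamma(EN)=E\,\Gamma(N).
\end{equation}
The same holds for $\fl$ and $\Gamma_\fl$.

\subsection{Two lemmas for the Levi subalgebra}
The functor $\mathbb V:=\Wh\circ\Gamma_\fl$ is exact on $\hO(\fl)$. The description of $\mathbb V$ in the next proof is due to Backelin \cite[Corollary 5.4]{B}.

\begin{lem}\label{l:sub}
Suppose that the weights of $N\in\cO(\fl)$ lie in one coset of $\Z\Pi_\zeta$. Then every submodule $X\subseteq\Gamma_\fl(N)$ equals $\Gamma_\fl(N')$ for some submodule $N'\subseteq N$.
\end{lem}

\begin{proof}
Both $N$ and $X$ decompose according to generalized characters of $Z$, so we may assume that only one occurs. The weights in the given coset with this central character form one orbit of the integral Weyl group of $\fl$. This orbit contains a unique anti-dominant weight $\mu$. Let $P$ be the projective cover of the simple module $L_\fl(\mu)$.

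Choose $p\in\mathbb V(P)$ with non-zero image in $\mathbb V(L_\fl(\mu))$. Then $f\mapsto\mathbb V(f)p$ is a $Z$-linear natural transformation $\Hom(P,-)\to\mathbb V$. By (F3) it is bijective on the simple modules of this block, and so by exactness it is bijective on the whole block.

Thus $\Wh(X)$ is a $Z$-submodule of $\Hom(P,N)$. By (F4) it is an $\End(P)$-submodule. Let $N'$ be the sum of the images of its elements. Since $P$ is projective, $\Hom(P,N')=\Wh(X)$. Now (F2) gives $\Gamma_\fl(N')=X$.
\end{proof}

\begin{lem}\label{l:thick}
For all $\mu$ and $k$, the module $Y^k(\mu)$ is a subquotient of $\Gamma_\fl(N)$ for some $N\in\hO(\fl)$ with generalized weights in $[\mu]$.
\end{lem}

\begin{proof}
Let $R=U(\h)$, and let $\mf m\subset R$ be the maximal ideal of $\mu$. Let $N_n$ be the $\fl$-module induced from the module $R/\mf m^n$ over the Borel subalgebra of $\fl$. Then $R$ acts on $N_n$ by endomorphisms, and $Z$ acts through its Harish-Chandra embedding into $R$.

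By exactness and (F3), we have $\dim\mathbb V(N_n)=\dim R/\mf m^n$, and $\mathbb V(N_n)/\mf m\mathbb V(N_n)=\mathbb V(N_1)$ is one-dimensional. Hence $\mathbb V(N_n)\cong R/\mf m^n$, which contains $Z/(Z\cap\mf m^n)$. For large $n$,
\[
Z\cap\mf m^n= Z\cap\bigcap_{w\in W_\zeta}(w\cdot\mf m)^n\subseteq Z\cap(\ker\chi_\mu)^kR=(\ker\chi_\mu)^k ,
\]
where the last equality follows by averaging over $W_\zeta$. Apply (F2).
\end{proof}

\subsection{Clifford theory}
The following lemma is standard.

\begin{lem}\label{l:cliff}
Let $\mf a$ be a quasireductive Lie superalgebra graded by an abelian group $G$, with $\mf a_\oa$ in degree $0$. For $d\in\Hom(G,\C^\times)$, let $\sigma_d$ be the automorphism acting by $d(t)$ in degree $t$. Let $X$ be a graded-simple $\mf a$-module which has finite length as an ungraded module.
\begin{itemize}
\item[(1)] $X$ is semisimple, and its simple summands are twists of one another by automorphisms $\sigma_d$.
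\item[(2)] $\END(X)=\bigoplus_{t\in G}\END(X)_t$. Non-zero elements which are homogeneous for both degree and parity are invertible, and the degrees which occur form a finite subgroup of $G$.
\item[(3)] If $G$ is torsion-free, then $X$ is simple, and every simple Whittaker $\mf a$-module admits a compatible $G$-grading.
\end{itemize}
\end{lem}

\begin{proof}
Each $d$ acts on $X$ compatibly with $\sigma_d$. Characters separate the points of $G$, so a subspace stable under all $d$ is graded. If $S\subseteq X$ is a simple submodule, then $\sum_d dS$ is therefore graded and equals $X$. This proves (1).

Only finitely many degrees occur in $U(\mf a)$, and hence in $X$. So endomorphisms decompose into homogeneous ones. These have graded kernels and images, so they are zero or bijective. The degree of a bijective one preserves the finite support of $X$. This proves (2).

If $G$ is torsion-free, (2) shows that $\End(X)$ is a division algebra, so $X$ is simple by (1). A simple Whittaker module is a quotient of the module induced from a simple $\mf a_\oa$-submodule. This induced module is graded and has finite length, and we have just seen that its graded composition factors are simple.
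\end{proof}

\section{Graded Whittaker modules}\label{s:graded}

\subsection{The category $\Ngr(\zeta)$}
An object of $\Ngr(\zeta)$ is a module $X\in\tN(\zeta)$ with an $A$-grading compatible with that of $\g$, such that
\begin{equation}\label{e:adm}
\text{every character of $Z$ occurring in $X_a$ is $\chi_\mu$ for some $\mu\in a$.}
\end{equation}
Morphisms preserve the grading. This is an abelian category whose objects have finite length. For $M\in\hO$, Lemma \ref{l:gamma}(2) shows that $\Gamma(M)=\bigoplus_a\Gamma(M_a)$ is an object of $\Ngr(\zeta)$.

\begin{thm}\label{t:graded}
The following statements hold.
\begin{itemize}
\item[(1)] For $M\in\cO$, every graded submodule of $\Gamma(M)$ equals $\Gamma(N)$ for a submodule $N\subseteq M$.
\item[(2)] $\Gamma$ induces a fully faithful exact functor $\cO/\ker\Gamma\to\Ngr(\zeta)$.
\item[(3)] Every object of $\tN(\zeta)$ is a subquotient of $\Gamma(M)$ for some $M\in\hO$. Every object of $\Ngr(\zeta)$ is a graded subquotient of such a module.
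\item[(4)] The map $\la\mapsto\Gamma(\wL(\la))$ is a bijection from $\X(\zeta)$ onto the simple objects of $\Ngr(\zeta)$ up to parity. Moreover $\END(\Gamma(\wL(\la)))_0=\END(\wL(\la))$ for $\la\in\X(\zeta)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $X\subseteq\Gamma(M)$ be a graded submodule. Then $X=\bigoplus X_a[\xi]$ with $X_a[\xi]\subseteq\Gamma_\fl(M_a[\xi])$. The weights of $M_a[\xi]$ lie in one coset of $\Z\Phi_\oa\cap\C\Pi_\zeta=\Z\Pi_\zeta$.

As $\Gamma_\fl$ is exact, there is a largest $\fl$-submodule $N_{a,\xi}\subseteq M_a[\xi]$ with $\Gamma_\fl(N_{a,\xi})\subseteq X_a[\xi]$. Equality holds by Lemma \ref{l:sub}, and $N_{a,\xi}$ is a subsuperspace by maximality. Let $E$ be the part of $\g$ of degree $b$ and $\mf z$-weight $\eta$. By \eqref{e:EN},
\[
\Gamma_\fl(EN_{a,\xi})=EX_a[\xi]\subseteq X_{a+b}[\xi+\eta].
\]
Hence $EN_{a,\xi}\subseteq N_{a+b,\xi+\eta}$. So $N=\bigoplus N_{a,\xi}$ is a $\g$-submodule, and $\Gamma(N)=X$.

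(2) The induced functor is exact and faithful. Let $\phi:\Gamma(M)\to\Gamma(M')$ be a graded morphism. By (1), its graph is $\Gamma(N)$ for some $N\subseteq M\oplus M'$. Let $p,p'$ be the two projections of $N$. Then $\Gamma(p)$ is bijective, so $p$ is invertible in $\cO/\ker\Gamma$, and $\phi$ is the image of $p'p^{-1}$.

(3) By (F1) and (F2), a module $X\in\tN(\zeta)$ is generated by finitely many even or odd vectors $v\in\Wh(X)$, each killed by $\fu^k$ and by $(\ker\chi_\mu)^k$ for some $k$ and $\mu$. In the graded case, \eqref{e:adm} allows us to take $v\in X_{[\mu]}$. The module $U(\fl)v$ is a quotient of $Y^k(\mu)$ and is killed by $\fu^k$. So, up to parity, $U(\g)v$ is a quotient of $I_k(Y^k(\mu))$. By Lemmas \ref{l:thick} and \ref{l:gamma}(3), the latter is a subquotient of some $\Gamma(I_k(N))$. In the graded case all these maps preserve degrees, if $Y^k(\mu)$ is placed in degree $[\mu]$.

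(4) By (1), $\Gamma(\wL(\la))$ is graded-simple for $\la\in\X(\zeta)$. By (3), every simple object arises in this way. The remaining claims follow from (2), since morphisms between simple modules outside $\ker\Gamma$ are the same in $\cO$ and in $\cO/\ker\Gamma$.
\end{proof}

\subsection{The star action}
For $w\in W_\zeta$ and $X\in\Ngr(\zeta)$, let ${}^wX$ be the same module with the grading
\[
({}^wX)_{wa}:=X_a .
\]
This is compatible with the grading of $\g$, because $w$ fixes the classes of the weights of $\g$. Condition \eqref{e:adm} is preserved, because $\chi_{w\cdot\mu}=\chi_\mu$. So $W_\zeta$ acts on $\Ngr(\zeta)$ by automorphisms. By Theorem \ref{t:graded}(4), the rule
\begin{equation}\label{e:star}
\Gamma(\wL(w*\la))\simeq{}^w\Gamma(\wL(\la))\quad\text{in }\Ngr(\zeta)
\end{equation}
defines an action of $W_\zeta$ on $\X(\zeta)$.

If $a$ is in the support of $\wL(\la)$, then $a-[\la]$ is fixed by $W$. Hence $wa-a=w[\la]-[\la]$, and ${}^w\Gamma(\wL(\la))$ is obtained from $\Gamma(\wL(\la))$ by shifting all degrees by $w[\la]-[\la]$. In particular, $W_{\zeta,[\la]}\subseteq\Stab(\la)$.

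\begin{lem}\label{l:hom}
Let $\la,\mu\in\X(\zeta)$ and $t\in A$. There is a non-zero map of degree $t$ in $\HOM(\Gamma(\wL(\la)),\Gamma(\wL(\mu)))$ if and only if $\mu=w*\la$ and $t=w[\la]-[\la]$ for some $w\in W_\zeta$.
\end{lem}

\begin{proof}
The condition is sufficient by \eqref{e:star}. Conversely, let $\phi$ be such a map, which we may take to be even or odd. It is bijective, since both modules are graded-simple. Choose a character of $Z$ occurring in some degree $a$ of the source. It also occurs in degree $a+t$ of the target. By \eqref{e:adm}, it equals $\chi_\nu=\chi_{\nu'}$ with $\nu\in a$ and $\nu'\in a+t$. Write $\nu'=w\cdot\nu$ with $w\in W_\zeta$. Then $t=wa-a=w[\la]-[\la]$, so $\phi$ is a degree-preserving bijection ${}^w\Gamma(\wL(\la))\to\Gamma(\wL(\mu))$.
\end{proof}

\section{Simple Whittaker modules and their annihilator ideals}\label{s:simple}

\subsection{Twists of simple Whittaker modules}
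Put $\Sigma=\{a\in A\mid V_a\neq0,\ 2a=0\}$, so that $s(\g)=|\Sigma|$. Choose one element from each pair $\{a,-a\}$ with $2a\ne0$ and $V_a+V_{-a}\neq0$. Let $F$ be the free abelian group with basis $e_a$ indexed by the chosen elements. Place $V_{\pm a}$ in degree $\pm e_a$, and the rest of $\g$ in degree $0$. By \eqref{e:V}, this is an $F$-grading of $\g$. Similarly, for $a\in\Sigma$ there is an automorphism $\sigma_a$ which is $-1$ on $V_a$ and $1$ on $\g_\oa$ and on all other $V_b$.

\begin{prop}\label{p:twist}
Let $S$ be a simple Whittaker module. For every $d\in\Hom(A,\C^\times)$, the twist $S^{\sigma_d}$ satisfies $S^{\sigma_d}\simeq S$.
\end{prop}

\begin{proof}
The automorphism $\sigma_d$ is a product of some of the $\sigma_a$ and of an automorphism given by a character of $F$. The latter preserves the isomorphism class of $S$, because $S$ is $F$-gradable by Lemma \ref{l:cliff}(3). It remains to treat $\sigma=\sigma_a$ with $a\in\Sigma$.

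Put $V=V_a$, $V'=\bigoplus_{b\neq a}V_b$ and $\mf k=[V,V]\oplus V$. By \eqref{e:V} and the Jacobi identity, $\mf k$ is an ideal of $\g$ and $[\mf k,V']=0$. Write $\g_\oa=\mf k_\oa\oplus\mf r$ as a direct sum of ideals. Then $\mf k$ is quasireductive, and $\sigma$ is the parity automorphism on $\mf k$ and the identity on $\mf r\oplus V'$. Since $Z(\mf k_\oa)\subseteq Z(\g_\oa)$, finitely generated $\mf k$-submodules of $S$ are Whittaker $\mf k$-modules. By (F1), $S$ contains a simple Whittaker $\mf k$-module $T$.

The algebra $\mf r$ is spanned by elements $x$ acting semisimply on $\g$. For such an $x$, the eigenspaces of $\ad x$ grade $\mf k$ by the torsion-free group $\C$, with $\mf k_\oa$ in degree $0$. By Lemma \ref{l:cliff}(3), $T$ has a compatible grading. Its degree operator $\hat x$ is even and satisfies $[\hat x,u]=[x,u]$ on $T$ for all $u\in\mf k$.

Let $\mc H=\HOM_{\mf k}(T,S)$ and $\mc D=\END_{\mf k}(T)$. If $f\in\mc H$ and $y\in V'$, then $yf$ and $xf-f\hat x$ lie in $\mc H$. Hence the sum of the images of the elements of $\mc H$ is a $\g$-submodule, and so it equals $S$. Thus $S$ is a sum of copies of $T$ up to parity, and evaluation is an isomorphism $\mc H\otimes_{\mc D}T\to S$.

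Let $p$ be the parity operator of $T$. Put $\psi=p$ if $\mc D=\C$, and $\psi=p\theta$ if $\mc D=\C\oplus\C\theta$. In both cases $\psi$ is invertible, it supercommutes with $\mc D$, and
\[
\psi u=(-1)^{|\psi||u|}\sigma(u)\psi\qquad(u\in\mf k).
\]
It also commutes with every $\hat x$. This is clear for $p$. Further, $[\hat x,\theta]$ is an odd element of $\mc D$, say $c\theta$, and $0=[\hat x,\theta^2]=2c$.

We can therefore define a bijection $\phi:S\to S$ by
\[
\phi(f(v))=(-1)^{|f||\psi|}f(\psi v)\qquad(f\in\mc H,\ v\in T).
\]
It satisfies $\phi u=(-1)^{|\psi||u|}\sigma(u)\phi$ for $u\in\mf k$. It supercommutes with $y\in V'$, since $y$ acts through $\mc H$. It commutes with $x$, since $xf(v)=(xf-f\hat x)(v)+f(\hat xv)$. So $\phi$ is an even or odd isomorphism $S\to S^\sigma$.
\end{proof}

\subsection{Proofs of Theorem A and Theorem B}

\begin{proof}[Proof of Theorem A]
Let $\la\in\X(\zeta)$, $L=\wL(\la)$ and $X=\Gamma(L)$. By Theorem \ref{t:graded}(4), $X$ is graded-simple. Part (1) follows from Lemma \ref{l:cliff}(1) and Proposition \ref{p:twist}.

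By Theorem \ref{t:graded}(3), every simple object of $\tN(\zeta)$ is some $S(\la,\zeta)$ up to parity. By Part (1), we have $S(\la,\zeta)\simeq S(\mu,\zeta)$ if and only if $\HOM(X,\Gamma(\wL(\mu)))\neq0$. By Lemma \ref{l:hom}, this means that $\mu\in W_\zeta*\la$. Part (2) follows.

Let $I=\Ann_{U(\g)}X$. By Part (1), $I=\Ann_{U(\g)}S(\la,\zeta)$. The ideal $\Ann_{U(\g)}L$ is spanned by weight vectors, so it kills $\overline L$ and lies in $I$. Conversely, $I$ is a union of finite-dimensional $\ad\g_\oa$-stable subspaces $E$. Since $L$ has finite length over $\g_\oa$, we have $IL=EL$ for one of them. By \eqref{e:EN}, $\Gamma(IL)=EX=0$. So $IL$ is a proper submodule of $L$, and hence $IL=0$. This proves Part (3).
\end{proof}

\begin{proof}[Proof of Parts (1) and (2) of Theorem B]
Keep the above notation. Let $\Omega\subseteq A$ be the group of degrees occurring in $\END(X)$. By Lemma \ref{l:hom},
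\[
\Omega=\{w[\la]-[\la]\mid w\in\Stab(\la)\},\qquad|\Omega|=[\Stab(\la):W_{\zeta,[\la]}].
\]
Lemma \ref{l:cliff}(2) and Theorem \ref{t:graded}(4) give $\dim\END(X)=|\Omega|\dim\END(L)$.

We claim that $\Omega$ lies in the subgroup $A_2\subseteq A$ generated by $\Sigma$. By Lemma \ref{l:cliff}(3), $L$ has an $F$-grading $L=\bigoplus_fL_f$, whose pieces are $\g_\oa$-submodules. The $A$-support of each $F$-homogeneous component of $U(\g)$ lies in one coset of $A_2$. Since $L$ is generated by a weight vector of a single $F$-degree, the same is true of each $L_f$. Now $X=\bigoplus_f\Gamma(L_f)$ is graded-simple for the group $F\times A$. By Lemma \ref{l:cliff}(2), the degrees of its endomorphisms have finite order, so their $F$-components vanish. Hence endomorphisms preserve each $\Gamma(L_f)$, and the claim follows.

The group $A_2$ is an elementary abelian $2$-group of order at most $2^{s(\g)}$, and of order at most $2^{s(\g)-1}$ if $0\in\Sigma$. If $\dim\END(L)=2$, then the highest weight space of $L$ is not one-dimensional. In that case $\g^0_\ob\ne0$, so $0\in\Sigma$. Therefore $\dim\END(X)=2^m$ with $m\le s(\g)$.

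If $X$ has length $\ell$, Theorem A(1) gives
\[
2^m=\ell^2\dim\END(S(\la,\zeta)).
\]
The last factor is $1$ or $2$, and this determines both it and $\ell$. The multiplicity formula follows from exactness, Theorem A(2) and \eqref{e:star}.

For each algebra in \eqref{e:basic} and \eqref{e:strange}, the weights of $\g_\ob$ lie in $a\cup(-a)$ for a single class $a\in A$. Hence $s(\g)\le1$ and $\ell=1$.
\end{proof}

Part (3) of Theorem B is proved in Example \ref{ex:osp}.

\subsection{Computation of the star action}\label{s:star}
Let $\alpha\in\Pi_\zeta$. We say that $\alpha$ is \emph{integral} for $\la$ if $\langle\la,\alpha^\vee\rangle\in\Z$. In that case $s_\alpha$ fixes $[\la]$, so $s_\alpha*\la=\la$ for $\la\in\X(\zeta)$.

Suppose now that $\alpha$ is non-integral for a weight $\la\in\h^*$. Let $\zeta_\alpha$ be the character which agrees with $\zeta$ on $\g_\oa^\alpha$ and vanishes on the other simple root spaces. Put $\Gamma_\alpha=\Gamma_{\zeta_\alpha}$. By (F3), $\Gamma_\alpha$ kills no non-zero module whose weights are congruent to $\la$ modulo integral weights. So $\la\in\X(\zeta_\alpha)$, and we define $s_\alpha*\la$ by using $\zeta_\alpha$. Part (1) below shows that this agrees with \eqref{e:star} when $\la\in\X(\zeta)$. We let $s_\alpha$ act on formal characters by $s_\alpha\cdot e^\mu=e^{s_\alpha\cdot\mu}$.

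\begin{prop}\label{p:star}
Let $\alpha\in\Pi_\zeta$ be non-integral for $\la$, and put $\la'=s_\alpha*\la$.
\begin{itemize}
\item[(1)] $\Gamma(\wL(\la'))\simeq{}^{s_\alpha}\Gamma(\wL(\la))$ in $\Ngr(\zeta)$.
\item[(2)] The weight $\la'$ is determined by
\begin{equation}\label{e:char}
(1-e^{-\alpha})\ch\wL(\la')=s_\alpha\cdot\big((1-e^{-\alpha})\ch\wL(\la)\big).
\end{equation}
\item[(3)] If $L(\mu)$ is a $\g_\oa$-submodule of $\wL(\la)$, then $L(s_\alpha\cdot\mu)$ is a $\g_\oa$-submodule of $\wL(\la')$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $M\in\cO$ and $0\neq x_\alpha\in\g_\oa^\alpha$. For $\xi\in(\ker\alpha)^*$, Lemma \ref{l:gamma}(2) identifies $\Gamma_\alpha(M)[\xi]$ with the space of vectors in $\overline{M[\xi]}$ killed by a power of $x_\alpha-\zeta(x_\alpha)$. Hence $\Gamma(M)$ is the space of vectors in $\prod_\xi\Gamma_\alpha(M)[\xi]$ killed by a power of $J$. This constructs the graded module $\Gamma(M)$ from the graded module $\Gamma_\alpha(M)$, in a way which commutes with relabelling the degrees and with the parity shift.

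(2) Over the Levi subalgebra of $\zeta_\alpha$, the composition factors of $\wL(\la)$ are simple Verma modules. The multiplicity of the one of highest weight $\mu$ is the coefficient of $e^\mu$ in $(1-e^{-\alpha})\ch\wL(\la)$. This Verma module contributes one copy of $Y(\mu)$ in degree $[\mu]$ to $\Gamma_\alpha(\wL(\la))$. These two data determine $\mu$, since $[s_\alpha\cdot\mu]\neq[\mu]$. Relabelling by $s_\alpha$ replaces them by the data of $s_\alpha\cdot\mu$, which gives \eqref{e:char}.

(3) By (F3), ${}^{s_\alpha}\Gamma_\alpha(L(\mu))\cong\Gamma_\alpha(L(s_\alpha\cdot\mu))$. So this is a graded $\g_\oa$-submodule of $\Gamma_\alpha(\wL(\la'))$. By Theorem \ref{t:graded}(1) for $\g_\oa$, it equals $\Gamma_\alpha(N)$ for a $\g_\oa$-submodule $N\subseteq\wL(\la')$. As $\Gamma_\alpha$ kills no composition factor of $N$, Theorem \ref{t:graded}(4) gives $N\simeq L(s_\alpha\cdot\mu)$.
\end{proof}

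Formula \eqref{e:char} reduces the computation to rank one. Choose $H_0\in\ker\alpha$ such that $\operatorname{Re}\beta(H_0)$ is non-zero for all weights $\beta\notin\C\alpha$ of $\g$, and positive for the even simple roots other than $\alpha$. We call the triangular decomposition given by $H_0+\epsilon\alpha^\vee$, for small $\epsilon>0$, \emph{adapted} to $\alpha$. For it, the top $H_0$-eigenspace of $\wL(\la)$ is the simple module of highest weight $\la$ over $\bigoplus_{\beta\in\C\alpha}\g^\beta$. Since $s_\alpha$ fixes $H_0$, formula \eqref{e:char} restricts to the top eigenspaces. We recover the following star reflections of \cite{GG,CoM}, always for non-integral $\alpha$.

\begin{itemize}
\item[(a)] Let $\g$ be basic classical, with an adapted triangular decomposition. The top eigenspace is a Verma module over $\mf{sl}(2)$ or $\mf{osp}(1|2)$. Hence $s_\alpha*\la=s_\alpha\cdot\la$ if $\alpha/2$ is not a root, and $s_\alpha*\la=s_\alpha\cdot\la+\alpha/2$ if it is. Other triangular decompositions are reached by odd reflections.
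\item[(b)] Let $\g=\mf q(n)$ and $\alpha=\epsilon_i-\epsilon_{i+1}$. The $\mf{gl}(2)$-composition factors of the top eigenspace have highest weights $\la$ and $\la-\alpha$, and the second one is absent exactly when $\la_i+\la_{i+1}=0$ \cite{GG}. Hence $s_\alpha*\la=s_\alpha\la$ if $\la_i+\la_{i+1}\neq0$, and $s_\alpha*\la=s_\alpha\la-\alpha$ otherwise.
\item[(c)] Let $\g$ be of type I-0. The top eigenspace of the grading element is $L(\la)$, and the same argument gives $s_\alpha*\la=s_\alpha\cdot\la$.
\end{itemize}

\begin{ex}\label{ex:osp}
Let $\g=\mf{osp}(1|2)^{\oplus r}$, with even simple roots $\alpha_i=2\delta_i$, and let $\zeta$ be non-singular. Then $\Sigma=\{[\delta_1],\dots,[\delta_r]\}$. Take $\la=-\frac12\sum_i\delta_i$. No even root is integral for $\la$, so $\la\in\X(\zeta)$ by (F3), and $W_{\zeta,[\la]}$ is trivial. As in (a), $s_{\alpha_i}*\la=s_{\alpha_i}\cdot\la+\delta_i=\la$ for all $i$. So $\Stab(\la)=W$ has order $2^r$, and $m=r$. This proves Part (3) of Theorem B. In particular, $\Gamma(\wL(\la))$ has length $2^{\lfloor r/2\rfloor}$.
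\end{ex}

\subsection{The set $\X(\zeta)$}\label{s:X}
A module is \emph{$\alpha$-finite} if $\g_\oa^{-\alpha}$ acts on it locally nilpotently. For $\wL(\la)$ and an adapted triangular decomposition, this holds exactly when the top $H_0$-eigenspace is finite-dimensional. By a \emph{move} we mean the passage from $\nu$ to $s_\alpha*\nu$, where $\alpha\in\Pi_\zeta$ is non-integral for $\nu$.

\begin{prop}\label{p:X}
Let $L(\mu)$ be any simple $\g_\oa$-submodule of $\wL(\la)$. The following are equivalent.
\begin{itemize}
\item[(1)] $\la\notin\X(\zeta)$.
\item[(2)] $\mu$ is not $W_\zeta$-anti-dominant.
\item[(3)] A sequence of moves, possibly empty, leads from $\la$ to a weight $\nu$ such that $\wL(\nu)$ is $\alpha$-finite for some $\alpha\in\Pi_\zeta$.
\end{itemize}
The number of moves in {\rm(3)} can be taken smaller than the maximal height of a root of $\fl$.
\end{prop}

\begin{proof}
Over $\g_\oa$, the module $\wL(\la)$ contains $L(\mu)$ and is a quotient of $\bigwedge\g_\ob\otimes L(\mu)$. So (1) and (2) are equivalent by Lemma \ref{l:gamma}(1) and (F3). An $\alpha$-finite simple module satisfies (2), so (3) implies (1) by Proposition \ref{p:star}(1).

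Assume (2), and let $\beta$ be a positive root of $\fl$ with $\langle\mu+\rho_\oa,\beta^\vee\rangle\in\Z_{>0}$. We use induction on the height of $\beta$. If $\beta$ is simple, then $L(\mu)$ is $\beta$-finite, and hence so is $\wL(\la)$. Otherwise choose $\alpha\in\Pi_\zeta$ with $\langle\alpha,\beta^\vee\rangle>0$. Then $s_\alpha\beta$ is positive and has smaller height.

If $\alpha$ is integral for $\mu$, the equality $\beta^\vee=(s_\alpha\beta)^\vee+\langle\alpha,\beta^\vee\rangle\alpha^\vee$ shows that we can replace $\beta$ by $s_\alpha\beta$ or by $\alpha$. If $\alpha$ is non-integral, we make the move $s_\alpha$. By Proposition \ref{p:star}(3), we can then replace $(\mu,\beta)$ by $(s_\alpha\cdot\mu,s_\alpha\beta)$.
\end{proof}

For $\g$ of type I-0 we can take $\mu=\la$, so $\X(\zeta)$ is the set of $W_\zeta$-anti-dominant weights. In this case $S(\la,\zeta)$ is the top $\wL(\la,\zeta)$ of the standard Whittaker module, by \cite[Theorem 20]{Ch1}. Thus Theorem A(3) gives \cite[Theorem B]{Ch2} for all $W_\zeta$-anti-dominant weights.

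\section{Linkage principle for the category $\tN(\zeta)$}\label{s:blocks}

A \emph{block} is an equivalence class of simple objects for the relation generated by non-split extensions and the parity shift.

\subsection{Technical tools}

\begin{lem}\label{l:thickblocks}
The categories $\cO$ and $\hO$ have the same blocks.
\end{lem}

\begin{proof}
Let $M\in\hO$ be an extension of a simple module $L$ by a simple module $L'\not\cong L$. Since $\ad h$ is semisimple for $h\in\h$, the nilpotent part of the action of $h$ on $M$ is a $\g$-endomorphism. It vanishes on $L'$ and on $L$, so it factors through a map $L\to L'$. Hence it is zero, and $M\in\cO$.
\end{proof}

The next lemma is a form of the double centralizer property of \cite{So}; compare \cite[Theorem C]{CC2}.

\begin{lem}\label{l:proj}
Let $P\in\cO$ be an indecomposable projective module. Then $\Gamma(N)\neq0$ for every non-zero submodule $N\subseteq P$, and $\Gamma(P)$ is indecomposable in $\Ngr(\zeta)$.
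\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e:ext}
\Hom(D,P)=\Ext^1_{\cO}(D,P)=0\quad\text{whenever }D\in\cO\text{ and }\Gamma(D)=0 .
\end{equation}
The module $P$ is a summand of $\Coind P_0$ for a projective $P_0\in\cO_\oa$. Every indecomposable projective in $\cO_\oa$ is a summand of some $E\otimes M(\nu)$, with $E$ finite-dimensional and $\nu$ dominant \cite[Section 3.8]{Hu}. By adjunction and Lemma \ref{l:gamma}(1), it suffices to prove \eqref{e:ext} for $\g=\g_\oa$ and $P=M(\nu)$.

Let $P'$ be the projective cover of the simple Verma module in the block of $M(\nu)$. It is injective \cite{Ir}, and it has a Verma flag starting with the submodule $M(\nu)$ \cite[Sections 3.7 and 3.11]{Hu}. Every simple submodule of a module with a Verma flag is a simple Verma module, and such a module is not killed by $\Gamma$. Hence $\Hom(D,P')=\Hom(D,P'/M(\nu))=0$, and \eqref{e:ext} follows. This gives the first assertion.

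Suppose that $\Gamma(P)=X_1\oplus X_2$ in $\Ngr(\zeta)$. By Theorem \ref{t:graded}(1), there is a largest submodule $N_i\subseteq P$ with $\Gamma(N_i)=X_i$. Then $N_1\cap N_2=0$ by the first assertion, and we have an exact sequence
\[
0\to P\to P/N_1\oplus P/N_2\to D\to0,\qquad D=P/(N_1+N_2).
\]
Since $\Gamma(D)=0$, it splits by \eqref{e:ext}. By maximality of the $N_i$, the middle term has no non-zero submodule killed by $\Gamma$. So $D=0$ and $P=N_1\oplus N_2$. Hence one of the $X_i$ is zero.
\end{proof}

\subsection{Proof of Theorem C}
Let $\widetilde P(\la)$ be the projective cover of $\wL(\la)$ in $\cO$. Since $\Gamma(\widetilde P(\la))\neq0$, every block of $\cO$ contains a simple module with highest weight in $\X(\zeta)$. We claim that $\Gamma$ induces a bijection between the blocks of $\cO$ and those of $\Ngr(\zeta)$.

By Lemma \ref{l:proj}, the composition factors of $\Gamma(\widetilde P(\la))$ lie in one block $c(\la)$ of $\Ngr(\zeta)$. If $[\widetilde P(\la):\wL(\mu)]\neq0$, there is a non-zero map $\widetilde P(\mu)\to\widetilde P(\la)$, up to parity. Its image is not killed by $\Gamma$, so $c(\mu)=c(\la)$. Therefore $c$ is constant on each block of $\cO$. For $\la\in\X(\zeta)$, the block $c(\la)$ contains $\Gamma(\wL(\la))$.

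Conversely, by Lemma \ref{l:thickblocks}, every $M\in\hO$ is a direct sum of modules $M^b$ indexed by the blocks $b$ of $\cO$. By Theorem \ref{t:graded}(4), the modules $\Gamma(M^b)$ have no graded composition factors in common. So every graded subquotient of $\Gamma(M)$ decomposes accordingly. By Theorem \ref{t:graded}(3), this applies to every object of $\Ngr(\zeta)$. Hence simple objects coming from different blocks of $\cO$ have no extensions, and the claim is proved.

The group $W_\zeta$ acts on $\Ngr(\zeta)$ by automorphisms, so it permutes the blocks. By the claim, $*$ induces an action on the blocks of $\cO$.

Now group the summands $M^b$ according to the $W_\zeta$-orbit of $b$. By Theorem A(2), the images under $\Gamma$ of different groups have no ungraded composition factors in common. Using the ungraded part of Theorem \ref{t:graded}(3), we see as above that $S(\la,\zeta)$ and $S(\mu,\zeta)$ lie in different blocks if the blocks of $\wL(\la)$ and $\wL(\mu)$ are in different orbits.

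Finally, a non-split extension in $\Ngr(\zeta)$ remains non-split in $\tN(\zeta)$, because the degree zero component of a splitting is again a splitting. By Theorem A(1), a non-split graded extension between $\Gamma(\wL(\la))$ and $\Gamma(\wL(\mu))$ therefore yields a non-split extension between $S(\la,\zeta)$ and $S(\mu,\zeta)$, up to parity. So, by the claim, the modules $S(\la,\zeta)$ with $\wL(\la)$ in a fixed block of $\cO$ all lie in one block of $\tN(\zeta)$. As $S(w*\la,\zeta)\simeq S(\la,\zeta)$, the same holds for an orbit of blocks. \qed

\subsection{Blocks for the classical series}
Let $\rho$ be the sum of $\rho_\oa$ and half the sum of the weights of $\n_\ob^-$. Put $w\circ\la=w(\la+\rho)-\rho$. For the classical series, the star action can be replaced by this action at the level of blocks.

\begin{cor}\label{c:classical}
Let $\g$ be basic classical, of type I-0, or $\mf q(n)$. Let $\approx$ be the equivalence relation on $\h^*$ generated by
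\begin{itemize}
\item[$\bullet$] $\nu\approx\nu'$ if $\wL(\nu)$ and $\wL(\nu')$ lie in the same block of $\cO$;
\item[$\bullet$] $\nu\approx s_\alpha\circ\nu$ if $\alpha\in\Pi_\zeta$ is non-integral for $\nu$.
\end{itemize}
For $\la,\mu\in\X(\zeta)$, the modules $S(\la,\zeta)$ and $S(\mu,\zeta)$ lie in the same block if and only if $\la\approx\mu$.
\end{cor}

\begin{proof}
Let $b(\nu)$ be the block of $\wL(\nu)$. It contains all composition factors of the indecomposable module $\wM(\nu)$. If $\alpha$ is integral for $\nu$, then $s_\alpha$ fixes $b(\nu)$. By Theorem C, it remains to show that $s_\alpha*b(\nu)=b(s_\alpha\circ\nu)$ if $\alpha$ is non-integral.

Let $\beta_1,\dots,\beta_k$ be the weights of $\n_\ob^-$, with multiplicities, and let $d_\nu$ be the dimension of the highest weight space of $\wM(\nu)$. Then
\[
\ch\wM(\nu)=d_\nu\sum_{\pm}\ch M\big(\nu+\rho-\rho_\oa+\tfrac12(\pm\beta_1\pm\dots\pm\beta_k)\big).
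\]
In all three cases the multiset of the sums $\pm\beta_1\pm\dots\pm\beta_k$ is $W$-invariant, and $d_{w\circ\nu}=d_\nu$. Hence \eqref{e:char} holds with $\wM(\nu)$ and $\wM(s_\alpha\circ\nu)$ in place of $\wL(\la)$ and $\wL(\la')$. By Proposition \ref{p:star}(2) and the linear independence of simple characters,
\[
[\wM(s_\alpha\circ\nu):\wL(s_\alpha*\gamma)]=[\wM(\nu):\wL(\gamma)]
\]
for every composition factor $\wL(\gamma)$ of $\wM(\nu)$. We can choose $\gamma\in\X(\zeta)$, since $\Gamma(\wM(\nu))\ne0$ by (F3). The result follows.
\end{proof}

Let $W_{[\nu]}$ be the stabilizer of $[\nu]$ in $W$. For $\g=\mf{pe}(n)$, Chen and Coulembier \cite[Theorem 5.4]{CCo} proved that the blocks of $\cO$ are the classes of the relation generated by $\nu\sim\nu\pm2\epsilon_k$ and $\nu\sim w\cdot\nu$, for $1\le k\le n$ and $w\in W_{[\nu]}$. Here the actions $\circ$ and $\cdot$ coincide, and $\wL(w\cdot\la,\zeta)\simeq\wL(\la,\zeta)$ for $w\in W_\zeta$. Corollary \ref{c:classical} therefore gives the following description.

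\begin{cor}
Let $\g=\mf{pe}(n)$ and $\la,\mu\in\h^*$. Then $\wL(\la,\zeta)$ and $\wL(\mu,\zeta)$ lie in the same block of $\tN(\zeta)$ if and only if $\la$ and $\mu$ are equivalent under the relation generated by
\[
\nu\sim\nu\pm2\epsilon_k\quad(1\le k\le n),\qquad\nu\sim w\cdot\nu\quad(w\in W_{[\nu]}\cup W_\zeta).
\]
\end{cor}

For integral weights this is the relation of \cite[Section 6.4.3]{Ch2}. So the sufficient condition for linkage proved there is also necessary.

\begin{thebibliography}{CCM}

\bibitem[AB]{AB} J.~C.~Arias and E.~Backelin, \emph{Projective and Whittaker functors on category $\cO$}, arXiv:2007.05697.

\bibitem[B]{B} E.~Backelin, \emph{Representation of the category $\cO$ in Whittaker categories}, Internat. Math. Res. Notices (1997), no.~4, 153--172.

\bibitem[BCW]{BCW} I.~Bagci, K.~Christodoulopoulou and E.~Wiesner, \emph{Whittaker categories and Whittaker modules for Lie superalgebras}, Comm. Algebra 42 (2014).

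\bibitem[BF]{BF} A.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. 335 (1993), 407--424.

\bibitem[Ch1]{Ch1} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, Comm. Math. Phys. 388 (2021); arXiv:2101.08107.

\bibitem[Ch2]{Ch2} C.-W.~Chen, \emph{Annihilator ideals and blocks of Whittaker modules over quasireductive Lie superalgebras}, arXiv:2108.07532.

\bibitem[CC1]{CC1} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and quantum symmetric pairs}, arXiv:2208.08778.

\bibitem[CC2]{CC2} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and principal finite $W$-superalgebras}, arXiv:2305.05550.

\bibitem[CC3]{CC3} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker modules and representations of finite $W$-algebras of queer Lie superalgebras}, arXiv:2512.24030.

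\bibitem[CCM]{CCM} C.-W.~Chen, S.-J.~Cheng and V.~Mazorchuk, \emph{Whittaker categories, properly stratified categories and Fock space categorification for Lie superalgebras}, arXiv:2203.00541.

\bibitem[CCo]{CCo} C.-W.~Chen and K.~Coulembier, \emph{The primitive spectrum and category $\cO$ for the periplectic Lie superalgebra}, Canad. J. Math. 72 (2020); arXiv:1805.08885.

\bibitem[CoM]{CoM} K.~Coulembier and V.~Mazorchuk, \emph{Primitive ideals, twisting functors and star actions for classical Lie superalgebras}, J. Reine Angew. Math. 718 (2016); arXiv:1401.3231.

\bibitem[GG]{GG} M.~Gorelik and D.~Grantcharov, \emph{Bounded highest weight modules over $\mf q(n)$}, Int. Math. Res. Not. (2014), no.~22.

\bibitem[Hu]{Hu} J.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Ir]{Ir} R.~Irving, \emph{Projective modules in the category $\cO_S$: self-duality}, Trans. Amer. Math. Soc. 291 (1985), 701--732.

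\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem[Mc]{Mc} E.~McDowell, \emph{On modules induced from Whittaker modules}, J. Algebra 96 (1985), 161--177.

\bibitem[MS]{MS} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. 72 (1997), 503--520.

\bibitem[Sk]{Sk} S.~Skryabin, \emph{A category equivalence}, appendix to A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170 (2002), 1--55.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\end{thebibliography}

\end{document}
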